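# Spectral function of Fermi polarons at finite temperature from a convergent hierarchy of self-consistent theories in real frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of self-consistent real-frequency theories for a mobile impurity in a three-dimensional Fermi sea and prove that it converges to the exact solution. Its first member is the self-consistent $T$-matrix theory of Hu and Liu. The $N$th member treats $N$ particle-hole pairs with all their exchange processes and gives a positive, normalized spectral function. The result holds for equal masses, in the thermodynamic and zero-range limits, at every temperature, momentum and nonzero scattering length, including unitarity. With a Lorentzian resolution $\eta$, the error at large $N$ is at most $\exp(-c\eta N^{3/4})$, with an explicit $c$. With a Gaussian resolution it is at most $(c'\ln N/N)^{N/2}$, and this bound extends to radio-frequency and Raman spectra. We also prove that the exact spectral function exists in these limits and that the self-consistency iteration converges.

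## I. Introduction

An impurity in an ideal Fermi gas is one of the few strongly interacting systems in which theory and experiment can be compared without adjustable parameters. Its ground-state energy is accurately described by one or two particle-hole excitations [1–3] and is known precisely from diagrammatic Monte Carlo [4,5].

The radio-frequency (rf) and Raman lineshapes measured at finite temperature [6,7] are harder to explain, because they require the spectral function. Monte Carlo work on this quantity relies on analytic continuation [8], and the ladder-based diagrammatic series is found to diverge at unitarity [4,5]. A recent determinant method for mobile impurities omits part of the recoil interaction and is designed for heavy impurities [9].

Hu and Liu [10], following imaginary-time work by Tajima and Uchino [11], solved the self-consistent $T$-matrix equations numerically in real frequency. Their spectra differ markedly from the non-self-consistent ones, and neither theory comes with an error estimate. Hu, Wang and Liu [12] then derived a formally exact hierarchy with any number of particle-hole pairs, extending the thermal variational method of Ref. [13]. They truncated it with bare propagators and solved the two-pair case on a one-dimensional lattice. These works leave open whether such approximations approach the true spectral function. At $T>0$ no variational principle protects them, since an excitation can carry arbitrarily negative energy.

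Here we embed the theory of Ref. [10] in a self-consistent hierarchy and prove convergence with an explicit error bound. There are two main steps. We show that each nonlinear self-consistent theory is equivalent to a linear self-adjoint problem. We then prove that the solutions of all these linear problems, and of the exact one, decay with the number of holes, uniformly in the ultraviolet cutoff.

Several tools are borrowed. We use the doubled representation of a thermal Fermi gas [14] and exponential weights of Combes–Thomas type [15]. Our linearization extends the known representation of non-crossing approximations by ordered, distinguishable excitations [16,17]. Truncation bounds are known for other bath models [18], but do not cover the present singular coupling. The essential input is the stability inequality of Moser and Seiringer [19], stated in Appendix A.

Section II introduces the model and the hierarchy. Section III states and proves the error bound, Sec. IV applies it to spectroscopy, and Sec. V concludes. Two appendices treat stability and the zero-range limit.

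## II. Model Hamiltonian and self-consistent many-body hierarchy

We set $\hbar=2m=k_B=1$ and write $\int_p=\int d^3p/(2\pi)^3$. The Fermi sea has occupation $f_p=[e^{(p^2-\mu)/T}+1]^{-1}$, density $n=\int_pf_p$ and Fermi energy $\varepsilon_F=(6\pi^2n)^{2/3}$. Its mean energy per particle is $\bar E=n^{-1}\int_pp^2f_p$.

We regularize the contact interaction with the two-channel model of a Feshbach resonance [20]. The impurity has position $\hat r$ and momentum $\hat P$, and is either an atom $|d\rangle$ or part of a molecule $|M\rangle$:

$$
H=H_B+\hat P^2|d\rangle\langle d|+\Big(\frac{\hat P^2}{2}-\frac1{\rho g}\Big)|M\rangle\langle M|
+\frac1{\sqrt\rho}\Big(|M\rangle\langle d|\int_{|p|<\kappa}e^{ip\cdot\hat r}c_p+\text{h.c.}\Big).
\tag{1}
$$

Here $H_B=\int_pp^2c_p^\dagger c_p$, and

$$
\frac1g=\frac1{8\pi a}-\int_{|p|<\kappa}\frac1{2p^2},\qquad \rho\ge\frac1{8\pi^2\kappa}.
\tag{2}
$$

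The inequality says that the effective range is not positive. The *zero-range limit* is $\kappa\to\infty$, $\rho\to0$, subject to Eq. (2) at fixed scattering length $a$.

For $z=\omega+i\eta$ with $\eta>0$, the exact Green function and spectral function are defined by

$$
G(k,z)=-i\int_0^\infty dt\,e^{izt}\big\langle e^{iH_Bt}\langle k,d|e^{-iHt}|k,d\rangle\big\rangle_T=\int dx\,\frac{A(k,x)}{z-x}.
\tag{3}
$$

We regard $A$ as a measure, so it may contain delta peaks.

### A. Exact equations

Introduce particle and hole operators $\alpha_p,\beta_p$ through $c_p\to v_p\alpha_p+w_p\beta_p^\dagger$. Here $v_p=\sqrt{1-f_p}$ and $w_p=\sqrt{f_p}$ for $|p|<\kappa$, and both vanish otherwise. A hole $q$ carries momentum $-q$ and energy $-q^2$.

Vacuum contractions of these operators equal the thermal contractions of $c_p$. By Wick's theorem the substitution therefore preserves every term of the Dyson series of Eq. (3). At fixed cutoff the coupling is bounded uniformly in the volume, so this series converges uniformly. Its terms are Riemann sums over bounded momenta, and the thermodynamic limit can be taken term by term.

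Let $\Psi_j$ be the amplitude for the atom with $j$ particles and $j$ holes. Let $\sqrt\rho\,\xi_j$ be the amplitude for the molecule with $j-1$ particles and $j$ holes, with $\xi_0=0$. Summing over the particles $p_i$ and holes $q_i$ that are present, define

$$
P=k-\sum p_i+\sum q_i,\quad K=P^2+\sum p_i^2,\quad K'=\frac{P^2}{2}+\sum p_i^2,\quad W=\sum q_i^2 .
$$

With $C=\int_pv_p\alpha_p$ and $B=\int_qw_q\beta_q$, we have $G=\Psi_0$, where

$$
\begin{aligned}
(z-K+W)\Psi_j-C^\dagger\xi_j-B\xi_{j+1}&=\delta_{j0} &&(j\ge0),\\
[\,1/g+\rho(z-K'+W)\,]\xi_j-C\Psi_j-B^\dagger\Psi_{j-1}&=0 &&(j\ge1).
\end{aligned}
\tag{4}
$$

In the variables $(\Psi,\sqrt\rho\,\xi)$, this is the resolvent equation of a self-adjoint operator.

### B. Self-consistent theories

The *level-$N$ theory* keeps $j\le N$ in Eq. (4) and dresses the impurity in the last sector:

$$
B\xi_{N+1}\ \longrightarrow\ \Sigma\Big(P,\ z-\sum p_i^2+W\Big)\Psi_N .
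\tag{5}
$$

Self-consistency requires $\Psi_0=[z-k^2-\Sigma(k,z)]^{-1}$. We call $\Sigma$ *causal* if it is analytic for $\eta>0$ with $\operatorname{Im}\Sigma\le0$.

We denote the self-consistent Green function by $G_N$, and the $\nu$th iterate started from $\Sigma=0$ by $G_{N,\nu}$. The first iterate $G_{N,1}$ is the $N$-pair truncation of Ref. [12], in our regularization.

For $N=1$, eliminating $\Psi_1$ and $\xi_1$ gives

$$
\begin{aligned}
\Sigma(k,z)&=\int_qw_q^2\,\Gamma(k+q,z+q^2),\\
\Gamma^{-1}(Q,\zeta)&=\frac1g+\rho\Big(\zeta-\frac{Q^2}{2}\Big)-\int_pv_p^2\,G_1(Q-p,\zeta-p^2).
\end{aligned}
\tag{6}
$$

In the zero-range limit these are the equations of Ref. [10], with the pair frequency shifted by $\mu$ (Appendix B). For $N\ge2$, the antisymmetry of the amplitudes generates vertex corrections.

### C. Linear form of the self-consistency condition

Modify the infinite system (4) by dividing the pairs into consecutive blocks of $N$. Antisymmetrize particles and holes only within each block. In the couplings between $\xi_j$ and $\Psi_j,\Psi_{j-1}$, let $C$ and $B$ act only on the block containing the $j$th pair. Keep all momenta in $P,K,K',W$. We call this self-adjoint problem the *$N$-block system*. It coincides with the exact system for $j\le N$.

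**Lemma 1.** At fixed cutoff, the level-$N$ theory has exactly one causal solution. It is the amplitude $\Psi_0$ of the $N$-block system. Restricting that system to $j\le\nu N$ gives $G_{N,\nu}$.

*Proof.* Solving the block equations with $j>0$ gives $B\xi_1=\Sigma(k,z)\Psi_0$. This $\Sigma$ is causal, being a diagonal element of a self-adjoint resolvent.

The equations with $j>N$ leave the momenta of the first block unchanged. At fixed values of these momenta they are the equations with $j>0$, after the replacements $k\to P$, $z\to z-\sum p_i^2+W$ and $\Psi_0\to\Psi_N$. Solving them produces Eq. (5) with the same $\Sigma$. Induction on the number of blocks gives the statement about iterates.

For any causal input in Eq. (5), the output self-energy is the expectation of a resolvent of norm at most $1/\eta$ in a vector of squared norm at most $n/\rho$. Every causal solution is therefore bounded on each line $\operatorname{Im}z=\eta$. By the resolvent identity, two solutions obey

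$$
\sup_{k,\omega}|\Sigma-\Sigma'|\le\frac{n}{\rho\eta^2}\sup_{k,\omega}|\Sigma-\Sigma'|.
$$

They agree for $\eta^2>n/\rho$, and hence everywhere by analyticity. ∎

## III. Polaron spectral function

Let $\Lambda<1$ be the Moser–Seiringer constant of Appendix A, write $x_+=\max(x,0)$, and set

$$
\phi(\lambda)=\frac1{8\pi}\Big[(1-\Lambda)\sqrt{\lambda/2}-(1/a)_+\Big].
$$

For $\theta\ge0$ and an energy $E$ with $\phi(E)>0$, define

$$
\epsilon=(5+2\theta)\bar E,\qquad \tau=\sqrt{nE/\phi(E)} .
$$

Given $z$ and an integer $L\ge0$, call $(\theta,E)$ *admissible* if

$$
E\ge\omega_++(L+1)\epsilon,\qquad E\ge3\tau+\eta,\qquad 8\tau\sinh\theta\le\eta .
\tag{7}
$$

Let

$$
\delta_L(z)=\inf_{\rm admissible}\ \frac{80\,\tau}{\eta^2}\,e^{-(2L+1)\theta}.
\tag{8}
$$

This quantity is independent of $k$, $\kappa$ and $\rho$.

**Theorem.** Let $T\ge0$ and let $1/a$ be any real number.

1. The functions $G$, $G_N$ and $G_{N,\nu}$ have zero-range limits for all $k$ and $\eta>0$, independent of the path allowed by Eq. (2). Each limit has a positive spectral function of unit weight.
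2. At every cutoff and in the limit, for all $N,\nu\ge1$,

$$
|G-G_N|\le\delta_N,\qquad |G-G_{N,\nu}|\le\delta_N,\qquad |G_N-G_{N,\nu}|\le\delta_{\nu N}.
\tag{9}
$$

To read off the rate, fix $z$ and $s>0$. Take $E=(5+s)N\bar E$ and $\sinh\theta=\eta/8\tau$. For large $N$,

$$
\tau^2\sim\frac{4\sqrt2}{3\pi(1-\Lambda)}\,\varepsilon_F^{3/2}\sqrt E ,
$$

so $\theta\to0$ and the pair is admissible. The exponent in Eq. (8) is asymptotic to $N\eta/4\tau$. Choosing $s$ small gives, for all sufficiently large $N$,

$$
|G-G_N|\le\exp\Big[-\frac{\sqrt{1-\Lambda}}{5}\,\frac{\eta}{(\varepsilon_F^3\bar E)^{1/4}}\,N^{3/4}\Big].
\tag{10}
$$

This remains valid if $\omega_+$ grows more slowly than $N$.

The function $-\operatorname{Im}G(k,\omega+i\eta)/\pi$ is the spectral function broadened by a Lorentzian of half width $\eta$, so Eq. (10) controls that quantity directly. Since $\eta$ is arbitrary, the unbroadened spectral functions converge weakly. For $N=1$, the last bound in Eq. (9) proves convergence of the iteration on which Ref. [10] is based.

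We prove Eq. (9) at fixed cutoff below. Appendix B proves part 1, which carries Eq. (9) to the limit.

### A. Decay with the number of holes

The following argument applies to the exact system, to every block system, and to their restrictions to a subset of the sectors. The terms that conserve the holes define the quadratic form

$$
\mathfrak h[u]=\langle\Psi,K\Psi\rangle+2\operatorname{Re}\langle\xi,C\Psi\rangle+\langle\xi,(\rho K'-1/g)\xi\rangle,\qquad u=(\Psi,\xi).
$$

Appendix A shows that, for any number of pairs and any $\lambda>0$,

$$
\mathfrak h[u]+\lambda\big(\|\Psi\|^2+\rho\|\xi\|^2\big)\ge\phi(\lambda)\|\xi\|^2 .
\tag{11}
$$

This controls $\xi$ even though its weight $\rho$ in the norm tends to zero.

**Counting holes by energy.** Assign to each hole the integer $\ell(q)=1+\lfloor q^2/\epsilon\rfloor$, and let $Y=\sum_i\ell(q_i)$. Then

$$
j\le Y,\qquad W\le\epsilon Y .
$$

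Split $B=\sum_{\ell\ge1}B_\ell$ according to the value of $\ell(q)$, so that $B_\ell^\dagger$ raises $Y$ by $\ell$. By the anticommutation relations, $\|B_\ell\|^2$ is at most the density of fermions in shell $\ell$.

Let $S(x)$ be the fraction of fermions with $q^2\ge x$. It is log-concave, because the energy distribution, proportional to $\sqrt x\,f$, is log-concave. If $S(x)=e^{-b}$, it follows that

$$
\bar E\ge\int_0^xe^{-bx'/x}dx'\ge\frac{x}{1+b}.
$$

Hence $S(x)\le e^{1-x/\bar E}$, and our choice of $\epsilon$ gives

$$
\|B_\ell\|\le\sqrt n\,e^{-(2+\theta)(\ell-1)} .
\tag{12}
$$

We will use three numerical sums over $\ell\ge1$:

$$
\sum\frac{(1+\ell)^{1/4}}{e^{2(\ell-1)}}<\frac32,\qquad
\sum\frac{\ell^{5/4}}{e^{2(\ell-1)}}<\frac32,\qquad
\sum\frac{\ell^{1/4}}{e^{2(\ell-1)}}<\frac54 .
\tag{13}
$$

**Weighted amplitudes.** Let $u_y=(\Psi_{(y)},\xi_{(y)})$ be the part of the solution with $Y=y$. Put $m_y=\|\Psi_{(y)}\|^2+\rho\|\xi_{(y)}\|^2$ and $s_y=\|\xi_{(y)}\|$. For an admissible pair define

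$$
h_y=\theta\min(y,L+1),\qquad E_y=E+\epsilon(y-L-1)_+,
$$

and introduce sequences $X,Z$ by

$$
X_y=e^{h_y}\sqrt{m_y},\qquad \sqrt n\,e^{h_y}s_y=\tau\,(E_y/E)^{1/4}Z_y .
\tag{14}
$$

Both are square summable, since $h$ is bounded and $\rho>0$.

**Lemma 2.** $\|X\|\le4/\eta$ and $\|Z\|\le8/\eta$.

*Proof.* Let $J_{y,\ell}=\langle\xi_{(y+\ell)},B_\ell^\dagger\Psi_{(y)}\rangle$, so that $|J_{y,\ell}|\le\|B_\ell\|\,s_{y+\ell}\sqrt{m_y}$. Since $W$ is bounded at fixed $Y$, the vector $u_y$ has finite kinetic energy. Its scalar product with Eq. (4) is

$$
z\,m_y+W_y-\mathfrak h[u_y]-\sum_\ell\big(J_{y,\ell}^*+J_{y-\ell,\ell}\big)=\Psi_0^*\,\delta_{y0},
\tag{15}
$$

where the hole energy satisfies $0\le W_y\le\epsilon y\,m_y$.

*Real part.* For $y\ge1$, use Eq. (11) with $\lambda=E_y$, together with $\omega+\epsilon y\le E_y$:

$$
\phi(E_y)s_y^2\le2E_ym_y+\sum_\ell\big(|J_{y,\ell}|+|J_{y-\ell,\ell}|\big).
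$$

Multiply by $e^{2h_y}/E_y$. The left side is then at least $Z_y^2$, because $\phi(\lambda)/\sqrt\lambda$ is nondecreasing. Equation (12) and $E_{y+\ell}\le(1+\ell)E_y$ give

$$
Z_y^2\le2X_y^2+\frac\tau E\sum_\ell e^{-2(\ell-1)}\Big[(1+\ell)^{1/4}X_yZ_{y+\ell}+e^\theta Z_yX_{y-\ell}\Big].
$$

Since $e^\theta\le1+2\sinh\theta$, Eq. (7) implies $3\tau(1+e^\theta)/2E\le1$. Summing over $y$ with the Cauchy–Schwarz inequality yields

$$
\|Z\|^2\le2\|X\|^2+\|X\|\|Z\|,
\tag{16}
$$

and hence $\|Z\|\le2\|X\|$.

*Imaginary part.* Multiply Eq. (15) by $e^{2h_y}$ and sum over $y$:

$$
\eta\|X\|^2\le X_0+\sum_{y,\ell}\big(e^{2h_{y+\ell}}-e^{2h_y}\big)|J_{y,\ell}| .
$$

Only $y\le L$ contributes, and there $E_{y+\ell}\le\ell E$. The difference of weights is at most $2\sinh(\ell\theta)\,e^{h_y+h_{y+\ell}}$, and $\sinh(\ell\theta)\le\ell e^{\theta(\ell-1)}\sinh\theta$. Equations (12)–(14) therefore give

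$$
\eta\|X\|^2\le\|X\|+3\tau\sinh\theta\,\|X\|\|Z\|\le\|X\|+\tfrac34\eta\|X\|^2 .
$$

Both claims follow. ∎

### B. Truncation error

Write any of our systems as $\mathcal M(z)u=\Omega$, where $\Omega$ is the unit source at $j=0$. All kernels are real and $\mathcal M(z)^\dagger=\mathcal M(z^*)$. The solution at $z^*$ is thus the complex conjugate $u^*$.

Let $u'$ solve the restriction to $Y\le L$, extended by zero. Then $\mathcal Mu'=\Omega-F$, where $F$ is the part of $B^\dagger\Psi'$ with $Y>L$. Consequently

$$
\Psi_0-\Psi_0'=\langle u^*,F\rangle=\sum_{y\le L<y+\ell}\langle\xi^*_{(y+\ell)},B_\ell^\dagger\Psi'_{(y)}\rangle .
\tag{17}
$$

In each term, $h_{y+\ell}=\theta(L+1)$, $h_y\ge\theta(L+1-\ell)$ and $E_{y+\ell}\le\ell E$. Applying Lemma 2 to $u$ and $u'$ gives

$$
|\Psi_0-\Psi_0'|\le\tfrac54\,\tau e^{-(2L+1)\theta}\|Z\|\|X'\|\le\frac{40\,\tau}{\eta^2}e^{-(2L+1)\theta}.
\tag{18}
$$

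Two systems that agree for $j\le L$ have the same restriction to $Y\le L$. Their Green functions therefore differ by at most $\delta_L$. By Lemma 1, the choices $L=N$ and $L=\nu N$ prove Eq. (9). ∎

### C. Error bar from a computed solution

The same estimates bound the response to a source $F$ in the second line of Eq. (4). Take an admissible pair with $\theta=0$ and define

$$
\|F\|_*=\frac{\tau}{\sqrt n}\,\big\|(E_Y/E)^{1/4}F\big\| .
$$

The imaginary part of Eq. (15) now gives $\eta\|X\|^2\le\|F\|_*\|Z\|$. The right side of Eq. (16) acquires the term $\|F\|_*\|Z\|/E$. Using $\|X\|\|Z\|\le\|X\|^2+\|Z\|^2/4$ and $E\ge\eta$, we obtain $\|Z\|\le16\|F\|_*/3\eta$. Thus, for any two such sources,

$$
|\langle F',\mathcal M^{-1}F\rangle|\le\frac{16}{3\eta}\|F'\|_*\|F\|_* .
\tag{19}
$$

Equations (12) and (13) also give $\|B^\dagger\Psi\|_*\le\frac32\tau\|(E_Y/E)^{1/4}\Psi\|$.

First delete the sector $j=0$ and take $F=F'=B^\dagger\Omega$ and $L=0$. The self-energy of each of our systems then obeys

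$$
|\Sigma(k,z)|\le12\tau^2/\eta .
\tag{20}
$$

Next let $\Psi_N$ be the last amplitude of the bare $N$-pair truncation, and take $L=N$. The argument for Eq. (17), applied at both $z$ and $z^*$, gives $G-G_{N,1}=\langle F^*,\mathcal M^{-1}F\rangle$ with $F=B^\dagger\Psi_N$. In the $N$-pair sector $E_Y\le E+W$. Hence, at every cutoff,

$$
|G-G_{N,1}|\le\frac{12\tau^2}{\eta}\big\langle\Psi_N,\sqrt{1+W/E}\;\Psi_N\big\rangle .
\tag{21}
$$

The same bound holds for $|G_N-G_{N,1}|$. A calculation with $N$ pairs therefore supplies its own error bar, without a calculation with $N+1$ pairs.

## IV. Atomic spectroscopy

Convergence is faster when the resolution function is Gaussian. Let $A^\sigma$ be the convolution of $A$ with a normalized Gaussian $g_\sigma$ of standard deviation $\sigma>0$.

**Corollary.** For every $c_0>0$ there is a constant $c_1$, depending also on $\sigma,n,T,a$, such that for all large $N$

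$$
|A^\sigma(k,\omega)-A_N^\sigma(k,\omega)|\le\Big(\frac{c_1\ln N}{N}\Big)^{N/2}
\tag{22}
$$

for all $k$ and all $\omega\le c_0N\ln N$.

*Proof.* Cauchy's formula for $g_\sigma$ on the lines $\operatorname{Im}z=\pm\eta$ gives

$$
|A^\sigma-A_N^\sigma|\le\frac{e^{\eta^2/2\sigma^2}}{\pi}\int d\omega'\,g_\sigma(\omega-\omega')\,|G-G_N|(k,\omega'+i\eta).
$$

Choose $\eta=\sigma\sqrt N$, $E=c_2N\ln N$ and $\sinh\theta=\eta/8\tau$. Then $\tau$ is of order $(N\ln N)^{1/4}$, and $\theta\le\ln N$ for large $N$. If $c_2$ is large enough, the pair is admissible for all $\omega'\le2c_0N\ln N$. In this range we use Eq. (9) with

$$
e^{-2N\theta}\le(4\tau/\eta)^{2N}\le(\text{const}\cdot\ln N/N)^{N/2}.
$$

For larger $\omega'$ we use $|G-G_N|\le2/\eta$, and the Gaussian weight is at most $\exp[-(c_0N\ln N)^2/2\sigma^2]$. The prefactor $e^{N/2}$ is absorbed in $c_1$. ∎

### A. RF spectrum

For $T>0$, the injection spectrum is the Boltzmann average of $A(k,k^2+\omega)$ over $k$. With Lorentzian resolution, Eq. (10) covers $k^2\le TN^{4/5}$, and the remaining momenta have negligible weight. The injection spectrum thus converges at the rate (10).

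To first order in the impurity fugacity $e^{\mu_I/T}$, the ejection spectrum at momentum transfer $Q$ is [10,21]

$$
I_Q(\omega)=e^{\mu_I/T}\int_ke^{-[(k+Q)^2-\omega]/T}A\big(k,(k+Q)^2-\omega\big).
$$

The rf case is $Q=0$. Convolving with $g_\sigma$ and completing the square gives

$$
I_Q^\sigma(\omega)=e^{(\mu_I+\omega)/T+\sigma^2/2T^2}\int_ke^{-(k+Q)^2/T}A^\sigma\Big(k,(k+Q)^2-\omega-\frac{\sigma^2}{T}\Big).
\tag{23}
$$

Equation (22) covers $(k+Q)^2\le TN\ln N$. The other momenta have Boltzmann weight $N^{-N}$ times at most a power of $N$, and $0\le A^\sigma,A_N^\sigma\le(2\pi\sigma^2)^{-1/2}$. On any bounded frequency window, the ejection spectrum at fixed fugacity therefore obeys a bound of the form (22).

### B. Raman spectrum

Equation (22) is uniform in $k$. After the shift $k\to k-Q$ in Eq. (23), the preceding error estimate no longer contains $Q$. Raman spectra thus converge at the same rate, uniformly in the momentum transfer.

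## V. Conclusions and outlooks

The self-consistent $T$-matrix theory is the first member of a causal hierarchy that converges to the exact finite-temperature spectral function of the zero-range Fermi polaron. The proof needs no small coupling and no well-defined quasiparticle. It applies on both sides of the polaron-molecule transition.

Our results have three limitations. First, the constants are conservative. At a resolution of $0.1\varepsilon_F$, the a priori bound (8) becomes small only at orders far beyond present numerical reach, and we have not evaluated Eq. (21) numerically. Second, without broadening we prove weak convergence, not pointwise convergence. Third, the bounds do not decide whether self-consistency improves the answer at a given small $N$.

A numerical solution of the level-2 theory would show how much of the disagreement with Refs. [6,7] is removed by the first exchange processes. Extending the proof to a finite impurity density remains open.

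## Appendix A: Stability in the thermal Fermi sea

Fix all hole momenta, and the particle momenta in earlier blocks. Let $j$ now count the pairs in the active block, and put $e=K'+\lambda$. Minimizing the left side of Eq. (11) over $\Psi$ gives $\langle\xi,\Phi\xi\rangle$, where

$$
\Phi=\rho e-\frac1g-C(K+\lambda)^{-1}C^\dagger=\rho e-\frac1{8\pi a}+D+V_v .
\tag{A1}
$$

The direct and exchange terms are

$$
D=\int_{|p|<\kappa}\Big[\frac1{2p^2}-\frac{1-f_p}{2(p-P/2)^2+e}\Big],
$$

$$
\langle\xi,V_v\xi\rangle=(j-1)\int_{s,t,\mathbf p}\frac{\xi^*(s,\mathbf p)\,v_sv_t\,\xi(t,\mathbf p)}{K(s,t,\mathbf p)+\lambda}.
$$

Here $P$ is the molecule momentum and $\mathbf p$ denotes the other $j-2$ particles. In vacuum and without cutoff, $v=1$ and $D$ equals $D_0=\sqrt{e/2}/8\pi$.

**The cited inequality.** In our notation, Theorem 1 of Ref. [19] states that

$$
V_1\ge-\Lambda D_0
\tag{A2}
$$

on antisymmetric functions, for all $j\ge2$ and $\lambda>0$. The constant $\Lambda$ depends only on the mass ratio and is an explicit finite-dimensional supremum. Its numerical evaluation in Ref. [19] gives roughly $0.35$ for equal masses. We use only $\Lambda<1$. Section 3 of that paper also proves the form bound $\pm V_1\le\text{const}\,(j-1)D_0$.

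Nonzero total momentum is covered by a Galilean shift, which increases $\lambda$. Frozen particles likewise only shift the total momentum and increase $\lambda$.

**Thermal weights.** We claim that Eq. (A2) holds for $V_v$ whenever $0\le v\le1$. Give each particle an auxiliary label $1$ or $2$, and apply to every particle the isometry

$$
\varphi(p)\mapsto\varphi(p)\big(v_p,\sqrt{1-v_p^2}\big).
$$

Call the resulting many-particle isometry $U$. It commutes with multiplication by symmetric functions of the momenta, and $\alpha_{p,1}U=v_pU\alpha_p$. Therefore $\langle\xi,V_v\xi\rangle$ equals the *unweighted* exchange form of the label-1 particles in the state $U\xi$.

At fixed number and momenta of the label-2 particles, these are frozen spectators and Eq. (A2) applies. Summing and integrating over them gives

$$
\langle\xi,V_v\xi\rangle\ge-\Lambda\langle U\xi,D_0U\xi\rangle=-\Lambda\langle\xi,D_0\xi\rangle .
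$$

The upper form bound transfers in the same way.

**The cutoff.** Dropping $f_p$ lowers $D$. So does setting $P=0$ in $(p-P/2)^2$, since a radially decreasing function has its largest integral over a centered ball. Hence

$$
D\ge D_0-\int_{|p|>\kappa}\frac{e}{4p^4}=D_0-\frac{e}{8\pi^2\kappa}.
$$

By Eq. (2), the term $\rho e$ in Eq. (A1) compensates the loss. We conclude that

$$
\Phi\ge(1-\Lambda)D_0-\frac1{8\pi a}\ge\phi(\lambda),
\tag{A3}
$$

which proves Eq. (11).

## Appendix B: The zero-range limit

**Restricted systems.** Restrict any of our systems to $Y\le L$, so that $j\le L$ and $W\le\epsilon L$. Take $z=-\lambda_0$ real and large negative. Set $\lambda=\lambda_0-W$ and $R=(K+\lambda)^{-1}$. The hole-conserving part of $-\mathcal M$ has the inverse

$$
\begin{pmatrix}R+RC^\dagger\Phi^{-1}CR&-RC^\dagger\Phi^{-1}\\-\Phi^{-1}CR&\Phi^{-1}\end{pmatrix}.
\tag{B1}
$$

Since $K\ge p_i^2$ for each particle, we have

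$$
\|RC^\dagger\|^2\le j\int_p(p^2+\lambda)^{-2}=\frac{j}{8\pi\sqrt\lambda}.
$$

The same estimate over $|p|>\kappa$ shows that $RC^\dagger$ converges in norm as the cutoff is removed.

Let $\Phi_\infty$ be Eq. (A1) with $\rho=0$ and $\kappa=\infty$. Its direct term lies between $D_0$ and $D_0+n/\lambda$. By Appendix A, for large $\lambda$ it is a bounded coercive form on the form domain $\mathcal Q$ of $D_0$.

If $\xi$ has compact support, then $\Phi\xi\to\Phi_\infty\xi$ in $L^2$. Indeed, the multiplication terms converge uniformly on compact sets, and the exchange kernel has a square-integrable $1/p^2$ tail. Thus

$$
\Phi^{-1}\Phi_\infty\xi-\xi=\Phi^{-1}(\Phi_\infty-\Phi)\xi\to0 .
$$

The vectors $\Phi_\infty\xi$ are dense in the dual space $\mathcal Q^*$, and Eq. (A3) bounds $\Phi^{-1}:\mathcal Q^*\to\mathcal Q$ uniformly. It follows that $\Phi^{-1}\to\Phi_\infty^{-1}$ strongly. Dominated convergence extends this to the integral over the frozen momenta.

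The matrix (B1) therefore converges strongly. Its norm tends to zero as $\lambda_0\to\infty$, uniformly in the cutoff. Since $\|B\|\le\sqrt n$, the Neumann series in the hole couplings converges uniformly for $\lambda_0\ge\lambda_*$, with $\lambda_*$ independent of the cutoff.

The restricted Green functions thus converge for $z<-\lambda_*$, and their spectral measures are supported in $[-\lambda_*,\infty)$. Vitali's theorem extends the convergence to all nonreal $z$.

**Full systems.** By Eq. (18), each full Green function is approximated arbitrarily well by a restricted one, uniformly in the cutoff. It therefore has a limit independent of the path.

The limit is analytic, with $\operatorname{Im}G\le0$ and $|G|\le1/\eta$, so it has a positive spectral measure. For $z=i\eta$ and large $\eta$, we may take $E=2\eta$ in Eq. (20). This gives $\Sigma=O(\eta^{-1/2})$ uniformly in the cutoff. Hence $i\eta\,G(k,i\eta)\to1$, and the measure has unit weight. This proves part 1 of the theorem.

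**The case $N=1$.** It remains to pass to the limit inside Eq. (6). In its second line, subtract the free propagator from $G_1$. The real part of $\zeta-p^2$ is bounded above, so Eq. (20) bounds the self-energy along the integration. The subtracted integrand is then $O((1+p^2)^{-2})$ uniformly in the cutoff. Dominated convergence gives

$$
\Gamma^{-1}(Q,\zeta)=\frac1{8\pi a}-\int_p\Big[(1-f_p)\,G_1(Q-p,\zeta-p^2)+\frac1{2p^2}\Big],
$$

where the integral is a limit over centered balls. Its imaginary part is positive, so $\Gamma$ converges as well.

Now apply Eq. (19), with $j=0$ deleted and $L=0$, to sources in the sector $j=1$. For almost every $q$, this gives

$$
|\Gamma(k+q,z+q^2)|\le\frac{16\tau^2}{3n\eta}\sqrt{1+q^2/E}.
$$

The right side is integrable against $f_q$, so the limit also obeys $\Sigma(k,z)=\int_qf_q\,\Gamma(k+q,z+q^2)$. These are the equations of Ref. [10]. The same argument identifies the limit of $G_{1,\nu}$ with their $\nu$th iterate.
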